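\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{The optimal room for contact squeezing in $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much room is needed to squeeze a prequantized ball in
$\R^{2n}\times S^1$, $n\geq2$. The ball of capacity $R$ can be squeezed into itself inside the
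ball of capacity $R'$ if and only if $R<1/k<R'$ for some positive integer $k$, and in that case
it can be made arbitrarily thin. This closes the gap between the construction of Eliashberg, Kim
and Polterovich and the obstructions found by them and by Fraser. We solve the same problem for
ellipsoids inside convex toric domains. The squeezings are explicit and use no positive loop of
contactomorphisms.
\end{abstract}

\section{Introduction}

Eliashberg, Kim and Polterovich \cite{EKP} discovered that the contact analogue of Gromov's
non-squeezing theorem depends on the scale. Write $B(R)=\{\pi|z|^2<R\}\subset\C^n$ and
$\wh B(R)=B(R)\times S^1$, and let $n\geq 2$. If $R<1$, a compactly supported contact isotopy of
$\R^{2n}\times S^1$ carries $\wh B(R)$ into an arbitrarily thin $\wh B(r)$. If $R$ is an
integer, no such isotopy carries the closure of $\wh B(R)$ into $\wh B(R)$. Sandon
\cite{Sandon} recovered the second statement from a spectral selector built with generating
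functions, and Chiu \cite{Chiu} extended it to all $R\geq1$ (see also \cite{Fraser,FSZ}). For
$n=1$ squeezing is impossible at every scale \cite{Eliashberg}.

Some rigidity survives at small scale: before it shrinks, the ball has to spread out by a
definite amount. For $R<1$ let $\rho(R)$ be the \emph{squeezing room}, that is, the infimum of
the numbers $R'$ such that $\wh B(R)$ can be squeezed into itself by an isotopy supported in
$\wh B(R')$. By \cite[Theorems 1.5, 1.11 and 1.19]{EKP},
\begin{equation}\label{old}
\rho(R)\leq\frac{R}{1-R},\qquad\qquad
\rho\Big(\frac pq\Big)\geq\frac{p}{q-1}\quad\text{for integers }0<p<q .
\end{equation}
The two bounds agree when $1/R$ is an integer. Fraser \cite[Section 4]{Fraser} later observed
that non-squeezing at large scale improves the lower bound in some cases. To our knowledge the
upper bound has not been improved, and $\rho(R)$ was not known for any other value of $R$.

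In this paper we compute $\rho(R)$ for all $R$. To state the result, we identify $\R^{2n}$ with
$\C^n$, put $S^1=\R/\Z$, and equip $V=\C^n\times S^1$ with the kernel of
\[
\alpha=dt-\lambda,\qquad \lambda=\frac12\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j).
\]
For $D\subset\C^n$ we write $\wh D=D\times S^1$. For $R>0$ we set
\[
R^+=\frac{1}{\lceil 1/R\rceil-1}\in(R,+\infty].
\]
Thus $R^+=1/k$ when $\frac1{k+1}\leq R<\frac1k$, and $R^+=+\infty$ when $R\geq1$. The precise
meaning of squeezing inside a domain is recalled in Definition \ref{def}.

\begin{theorem}\label{balls}
Let $n\geq2$ and $0<R_2\leq R_1<R_3<+\infty$. Then $\wh B(R_1)$ can be squeezed into
$\wh B(R_2)$ inside $\wh B(R_3)$ if and only if $R_1<1/k<R_3$ for some positive integer $k$. In
particular
\[
\rho(R)=R^+\qquad\text{for all }0<R<1,
\]
and the infimum defining $\rho(R)$ is never attained.
\end{theorem}

So the upper bound in \eqref{old} is sharp only when $1/R$ is an integer. It tends to infinity as
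$R\to1$, whereas $\rho$ is constant equal to $1$ on $[1/2,1)$. For $R=0.99$, for example, the
room drops from $99$ to $1$.

Theorem \ref{balls} is a special case of a statement about ellipsoids. Let
$\mu=(\mu_1,\dots,\mu_n):\C^n\to\R^n_{\geq0}$ be given by $\mu_j(z)=\pi|z_j|^2$. For
$\Omega\subset\R^n_{\geq0}$ and $a\in(0,+\infty]^n$ put
\[
X_\Omega=\mu^{-1}(\Omega),\qquad E(a)=\Big\{\sum_{j=1}^n\frac{\mu_j}{a_j}<1\Big\}.
\]
We call $X_\Omega$ a \emph{convex toric domain} if $\Omega$ is convex and relatively open in
$\R^n_{\geq 0}$. It need not be bounded.

\begin{theorem}\label{toric}
Let $n\geq2$ and $a\in(0,+\infty)^n$, and let $X_\Omega$ be a convex toric domain containing the
closure of $E(a)$. The following are equivalent.
\begin{enumerate}
\item $\wh E(a)$ can be squeezed into itself inside $\wh X_\Omega$.
\item $\wh E(a)$ can be squeezed into $\wh B(r)$ inside $\wh X_\Omega$ for every $r>0$.
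\item $X_\Omega$ is not contained in $E(a_1^+,\dots,a_n^+)$.
\end{enumerate}
\end{theorem}

The shape of the room therefore matters. For instance, the corners of the circumscribed polydisc
already provide enough space.

\begin{corollary}\label{polydisc}
Let $n\geq2$, $0<R<1$ and $r,\varepsilon>0$. Then $\wh B(R)$ can be squeezed into $\wh B(r)$
inside $\{\mu_1,\dots,\mu_n<R+\varepsilon\}\times S^1$.
\end{corollary}

\begin{proof}
Write $R^+=1/k$. The polydisc contains a point $z$ with $\mu(z)=(R,\dots,R)$, and
$\pi|z|^2=nR\geq\frac2{k+1}\geq\frac1k$. So it is not contained in $B(R^+)$, and Theorem
\ref{toric} applies.
\end{proof}

The new part of Theorems \ref{balls} and \ref{toric} is the existence of the squeezings. The
obstruction follows from non-squeezing at large scale, in the spirit of
\cite[Section 4]{Fraser}; for ellipsoids we use the capacities of Zhang \cite{Zhang}.

The squeezings of \cite{EKP} come from the contraction of a positive loop of contactomorphisms
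of $S^{2n-1}$. By \cite[Theorem 1.11]{EKP}, a better choice of the loop or of its contraction
cannot improve the upper bound in \eqref{old}. We proceed differently. A twist map introduced in
\cite{EKP} identifies the whole of $V$ with $\wh B(1/k)$. We observe that, under this
identification, a compact set $K\times S^1$ that is translated to infinity in $\C^n$ converges to
a single isotropic circle in the boundary of $\wh B(1/k)$. As soon as the room contains this
circle, we can move it close to $\{0\}\times S^1$ through isotropic circles, because $n\geq2$. A
neighbourhood of the circle follows, and with it the compact set. This also gives an elementary
proof of the squeezing theorems \cite[Theorems 1.3 and 1.6]{EKP}. Unlike in \cite{EKP}, the
intermediate domains need not be fiberwise starshaped.

The same threshold governs conjugation invariant norms. Sandon \cite{SandonMetric} used her
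selector to construct an unbounded conjugation invariant norm on the group $\Cont^c_0(V)$, which
the twist map identifies with $\Cont_0^c(\wh B(1/k))$. No such norm extends to a larger ball.

\begin{proposition}\label{norms}
Let $n\geq2$, let $k$ be a positive integer and let $R>1/k$. Every conjugation invariant norm on
$\Cont_0^c(\wh B(R))$ is bounded on the subgroup $\Cont^c_0(\wh B(1/k))$.
\end{proposition}

Section \ref{sec:basic} contains the definition of squeezing and two extension lemmas. Section
\ref{sec:twist} describes the twist maps and the non-squeezing result that we need. The proofs of
Theorems \ref{balls} and \ref{toric} and of Proposition \ref{norms} occupy Section
\ref{sec:proof}.

\section{Basic definitions}\label{sec:basic}

For an open set $W\subset V$, let $\Cont_0^c(W)$ be the group of time-one maps of contact
isotopies that start at the identity and are supported in a compact subset of $W$. We extend its
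elements by the identity, so that $\Cont_0^c(W')\subset\Cont^c_0(W)$ whenever $W'\subset W$.

\begin{definition}[\cite{EKP}]\label{def}
Let $U_1,U_2,W\subset V$ be open, with $\overline{U_1}$ compact and contained in $W$. We say that
$U_1$ \emph{can be squeezed into $U_2$ inside $W$} if $\phi(\overline{U_1})\subset U_2$ for some
$\phi\in\Cont_0^c(W)$.
\end{definition}

We produce elements of $\Cont^c_0(W)$ in two standard ways. The first is to lift symplectic
isotopies of $(\C^n,d\lambda)$.

\begin{lemma}\label{lift}
Let $U\subset\C^n$ be open and convex, and let $g_s:U\to\C^n$, $s\in[0,1]$, be a smooth family
of symplectic embeddings with $g_0$ the inclusion. Let $K\subset U$ be compact, and let
$D\subset\C^n$ be an open set containing $g_s(K)$ for all $s$. Then there is
$\phi\in\Cont_0^c(\wh D)$ with $\phi(K\times S^1)=g_1(K)\times S^1$.
\end{lemma}

\begin{proof}
Write $g_s^*\lambda-\lambda=dS_s$, where $S_s$ vanishes at a fixed point of $U$. The embeddings
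$\wh g_s(z,t)=(g_s(z),t+S_s(z))$ satisfy $\wh g_s^{\,*}\alpha=\alpha$ and start at the inclusion.
They are generated by a contact Hamiltonian defined on the open subset
$\bigcup_s\{s\}\times\wh g_s(\wh U)$ of $[0,1]\times V$. Multiply it by a function that equals
$1$ near $\bigcup_s\{s\}\times\wh g_s(\wh K)$ and has compact support in the intersection of this
open subset with $[0,1]\times\wh D$. The flow of the product agrees with $\wh g_s$ on $\wh K$.
\end{proof}

The second is the isotopy extension theorem for isotropic submanifolds. A curve $\gamma$ is
\emph{isotropic} if $\alpha(\dot\gamma)=0$.

\begin{lemma}[{\cite[Theorem 2.6.2]{Geiges}}]\label{extension}
Let $\gamma_s:S^1\to W$, $s\in[0,1]$, be a smooth family of isotropic embeddings. Then there is
$\phi\in\Cont_0^c(W)$ with $\phi\circ\gamma_0=\gamma_1$.
\end{lemma}

Our isotropic curves will be graphs $t\mapsto(w(t),t)$ of loops $w:S^1\to\C^n$. A graph is
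always embedded. With the Hermitian product $\langle u,v\rangle=\sum_ju_j\overline{v_j}$, it is
isotropic if and only if
\begin{equation}\label{isotropic}
\tfrac12\operatorname{Im}\langle\dot w(t),w(t)\rangle=1\qquad\text{for all }t\in S^1 .
\end{equation}

\section{Twist maps and contact capacities}\label{sec:twist}

\subsection{The twist maps}\label{sub:twist}

Fix $m\in\Z^n_{\geq0}$ and let $M=\operatorname{diag}(m_1,\dots,m_n)$. The map
\[
\Pi:\R^n_{\geq0}\to\Delta_m:=\{\nu\in\R_{\geq0}^n\mid m\cdot\nu<1\},\qquad
\Pi(\nu)=\frac{\nu}{1+m\cdot\nu}
\]
is a homeomorphism. The \emph{twist map} is
\[
F_m:V\to V,\qquad F_m(z,t)=\left(\frac{e^{2\pi itM}z}{\sqrt{1+m\cdot\mu(z)}},\ t\right).
\]
When all the $m_j$ are equal, this is the map of \cite[Proposition 1.24]{EKP}.

\begin{lemma}\label{twist}
The map $F_m$ is a contactomorphism from $V$ onto $\wh X_{\Delta_m}$, and
$\mu\circ F_m=\Pi\circ\mu$. Let $a\in(0,+\infty)^n$ satisfy $m_ja_j<1$ for all $j$, and define
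$b\in(0,+\infty)^n$ by
\begin{equation}\label{b}
\frac1{b_j}=\frac1{a_j}-m_j .
\end{equation}
Then $F_m$ maps $\wh E(b)$ onto $\wh E(a)$, and the closure of $\wh E(b)$ onto the closure of
$\wh E(a)$.
\end{lemma}

\begin{proof}
The identity $\mu\circ F_m=\Pi\circ\mu$ is immediate, and the formula defining $F_m$, with $m$
replaced by $-m$, gives a smooth inverse on $\wh X_{\Delta_m}$. In the coordinates
$z_j=\sqrt{\mu_j/\pi}\,e^{2\pi i\theta_j}$ we have $\lambda=\sum_j\mu_j\,d\theta_j$, and $F_m$
replaces $\theta_j$ by $\theta_j+m_jt$. Hence
\[
F_m^*\alpha=dt-\frac{\lambda+(m\cdot\mu)\,dt}{1+m\cdot\mu}=\frac{\alpha}{1+m\cdot\mu}
\]
on a dense set, and so everywhere. Since $m_ja_j<1$, the closure of $E(a)$ lies in
$X_{\Delta_m}$. The last assertion now follows from
\[
1-\sum_j\frac{\Pi(\nu)_j}{a_j}=\frac{1}{1+m\cdot\nu}\Big(1-\sum_j\frac{\nu_j}{b_j}\Big).\qedhere
\]
\end{proof}

\subsection{Non-squeezing at large scale}

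Building on \cite{Chiu}, Zhang defined contact capacities and computed them for large convex
toric domains. We state only the case of ellipsoids. The contact form used in \cite{Zhang}
corresponds to ours under a map $(z,t)\mapsto(z,t+\sigma(z))$, which preserves every set
$\wh D$.

\begin{theorem}[\cite{Zhang}]\label{capacities}
There are functions $[c]_\ell$, $\ell\geq1$, on the open subsets of $V$ that are monotone under
inclusion and invariant under $\Cont_0^c(V)$, with the following property. If $1<b_j<+\infty$
for all $j$, then $[c]_\ell(\wh E(b))$ is the least prime $p$ such that
$\sum_j\lfloor p/b_j\rfloor\geq\ell$.
\end{theorem}

\begin{corollary}\label{large}
If $1\leq b_j<+\infty$ for all $j$, then $\wh E(b)$ cannot be squeezed into itself inside $V$.
\end{corollary}

\begin{proof}
Suppose that $\phi\in\Cont^c_0(V)$ maps the closure of $\wh E(b)$ into $\wh E(b)$. By compactness
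$\phi(\wh E(\tau b))\subset\wh E(b)$ for some $\tau>1$. Fix $1<\tau'<\tau$, so that
$\phi(\wh E(\tau b))\subset\wh E(\tau'b)$. For a sufficiently large prime $p$,
\[
\ell:=\sum_j\Big\lfloor\frac p{\tau'b_j}\Big\rfloor>\sum_j\Big\lfloor\frac p{\tau b_j}\Big\rfloor .
\]
Then $[c]_\ell(\wh E(\tau'b))\leq p<[c]_\ell(\wh E(\tau b))$, which contradicts monotonicity and
invariance.
\end{proof}

For balls, Corollary \ref{large} is the theorem of Chiu \cite{Chiu}. This case suffices for
Theorem \ref{balls}.

\section{Proof of the results}\label{sec:proof}

We first obtain the obstruction by conjugating with a twist map. The squeezing is then built in
two steps: we contract the ellipsoid into a neighbourhood of an isotropic circle, and we carry
this circle close to $\{0\}\times S^1$.

\subsection{A lower bound for the squeezing room}

\begin{proposition}\label{lower}
For every $a\in(0,+\infty)^n$, the domain $\wh E(a)$ cannot be squeezed into itself inside
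$\wh E(a_1^+,\dots,a_n^+)$.
\end{proposition}

\begin{proof}
Put $m_j=\lceil1/a_j\rceil-1$, so that $E(a_1^+,\dots,a_n^+)=X_{\Delta_m}$. Since
$0<1/a_j-m_j\leq1$, the numbers defined by \eqref{b} satisfy $1\leq b_j<+\infty$. If
$\phi\in\Cont_0^c(\wh X_{\Delta_m})$ squeezed $\wh E(a)$ into itself, then by Lemma \ref{twist}
the map $F_m^{-1}\circ\phi\circ F_m\in\Cont_0^c(V)$ would squeeze $\wh E(b)$ into itself. This
contradicts Corollary \ref{large}.
\end{proof}

\subsection{Contraction towards an isotropic circle}

In this subsection and the next we fix $m\in\Z^n_{\geq0}$ and $\eta\in\R^n_{\geq0}$ with
$m\cdot\eta=1$, and we put
\[
v=\big(\sqrt{\eta_1/\pi},\dots,\sqrt{\eta_n/\pi}\big),\qquad
\gamma(t)=\big(e^{2\pi itM}v,\,t\big).
\]
Since $\pi\langle Mv,v\rangle=m\cdot\eta=1$, the circle $\gamma$ is isotropic by
\eqref{isotropic}. It lies in the boundary of the image of $F_m$.

\begin{proposition}\label{contract}
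Let $a\in(0,+\infty)^n$ satisfy $m_ja_j<1$ for all $j$. Let $X_\Omega$ be a convex toric domain
containing the closure of $E(a)$, and assume that $\eta\in\Omega$. Then $\wh E(a)$ can be
squeezed inside $\wh X_\Omega$ into every open neighbourhood $O$ of $\gamma(S^1)$.
\end{proposition}

\begin{remark}\label{translation}
If $\Delta_m\subset\Omega$, which is the case needed for Theorem \ref{balls}, the proof is very
short. We have $F_m(z+sv,t)\to\gamma(t)$ as $s\to+\infty$, uniformly for $z$ in a compact set and
$t\in S^1$. So it is enough to apply Lemma \ref{lift} to a long translation in the direction $v$,
and to conjugate the result by $F_m$.
\end{remark}

In general a translation leaves the room, and we translate in action-angle coordinates instead.
To do so we first push the ellipsoid off a slit in each coordinate plane. The next lemma is an
isotopy version of the passage from a disc to a slit disc used by Traynor \cite{Traynor}.

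\begin{lemma}\label{slit}
For all $A,\varepsilon>0$ there is an isotopy $h_s$, $s\in[0,1]$, of area preserving
diffeomorphisms of $\C$, starting at the identity, such that
\begin{enumerate}
\item $\pi|h_s(z)|^2\leq\pi|z|^2+2\varepsilon$ for all $s$ and $z$;
\item $h_1(\{\pi|z|^2<A\})$ is disjoint from the ray $[0,+\infty)\subset\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=x+iy=\sqrt{\mu/\pi}\,e^{2\pi i\theta}$, so that the area form is $d\mu\wedge d\theta$.
Choose a smooth function $\beta:[0,+\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on
$[\varepsilon,+\infty)$. Choose a smooth function $G:S^1\to\R$ with $G(0)=0$, $G'(0)=-A$ and
$G'\leq\varepsilon$. The vector field
\[
Y=\beta(\mu)G'(\theta)\,\partial_\mu-\beta'(\mu)G(\theta)\,\partial_\theta
\]
is smooth on $\C$ and divergence free. It is complete because $d\mu(Y)$ is bounded, and up to
time $1$ its flow increases $\mu$ by at most $\varepsilon$. It is tangent to the ray
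$\{\theta=0\}$, on which $\dot\mu=-A\beta(\mu)$. So its time-one map sends
$[\sqrt{A/\pi},+\infty)$ onto $[p,+\infty)$ for some $p>0$ with $\pi p^2\leq\varepsilon$.

Now let $\chi$ be a smooth function with compact support in $\{\mu<2\varepsilon\}$ that equals
$1$ on $\{\mu\leq\varepsilon\}$. The divergence free vector field
$Z=-\partial_y(y\chi)\,\partial_x+\partial_x(y\chi)\,\partial_y$ equals $-\chi\,\partial_x$ on
the real axis. Its time-$p$ map therefore sends $[p,+\infty)$ onto $[0,+\infty)$.

Let $h_s$ be the flow of $Y$ for time $1$ followed by the flow of $Z$ for time $p$, smoothly
reparametrized. The first property holds because $Z$ is supported in $\{\mu<2\varepsilon\}$. The
second holds because $h_1^{-1}([0,+\infty))=[\sqrt{A/\pi},+\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contract}]
Define $b$ by \eqref{b}, let $K$ be the closure of $E(b)$, and let $\Omega'=\Pi^{-1}(\Omega)$.
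By Lemma \ref{twist}, $F_m(\wh K)$ is the closure of $\wh E(a)$, we have $K\subset X_{\Omega'}$,
and $F_m(\wh X_{\Omega'})\subset\wh X_\Omega$. Fix $A>\max_jb_j$ and let $U\supset K$ be the open
polydisc $\{\mu_1,\dots,\mu_n<A\}$. We construct, in three stages, an isotopy of symplectic
embeddings of $U$ that keeps $K$ in $X_{\Omega'}$.

\medskip
\emph{Opening the slits.} Choose $\varepsilon>0$ so small that $\Omega'$ contains every point of
$\R^n_{\geq0}$ whose distance to the simplex $\mu(K)$, in the maximum norm, is at most
$2\varepsilon$. Apply the isotopy $h_s\times\dots\times h_s$, with $h_s$ given by Lemma
\ref{slit}. Let $z\in K$, and let $z'$ be its image at some time. The coordinatewise minimum of
$\mu(z)$ and $\mu(z')$ belongs to $\mu(K)$ and is within $2\varepsilon$ of $\mu(z')$. Hence
$z'\in X_{\Omega'}$.

At the end of this stage the image of $U$ lies in $\Sigma=(\C\setminus[0,+\infty))^n$. Let
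$K_1\subset\Sigma\cap X_{\Omega'}$ be the image of $K$. On $\Sigma$ we have global coordinates
$(\mu,\theta)\in(0,+\infty)^n\times(0,1)^n$, in which
$d\lambda=\sum_jd\mu_j\wedge d\theta_j$. For $s\geq0$ and $c\geq1$ the formula
\[
T_{s,c}(\mu,\theta)=(s\eta+c\mu,\ \theta/c)
\]
defines a symplectic embedding of $\Sigma$ into itself, and $T_{0,1}$ is the identity.

Before using these maps we choose two constants. Let $\delta>0$ be such that
$(e^{2\pi itM}w,t)\in O$ for all $t\in S^1$ and all $w$ with $|w-v|<\delta$. By continuity there
are a neighbourhood $Q\subset\Omega$ of $\eta$ in $\R^n_{\geq0}$ and a number $c_0\geq1$ such
that
\begin{equation}\label{close}
\Big|\big(\sqrt{\nu_j/\pi}\,e^{2\pi i\theta_j}\big)_{j}-v\Big|<\delta
\qquad\text{for all }\nu\in Q,\ \theta\in[0,1/c_0]^n .
\end{equation}
Since $m\cdot\eta=1$, we have $\Pi(s\eta+c\nu)\to\eta$ as $s\to+\infty$, uniformly for
$c\in[1,c_0]$ and $\nu\in\mu(K_1)$. Fix $s_0>0$ such that
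\begin{equation}\label{far}
\Pi(s_0\eta+c\nu)\in Q\qquad\text{for all }c\in[1,c_0],\ \nu\in\mu(K_1).
\end{equation}

\medskip
\emph{Translating the actions.} Compose with $T_{s,1}$, where $s$ runs from $0$ to $s_0$. For
$\nu\in\Omega'$ and $s\geq0$ the point
\[
\Pi(\nu+s\eta)=\frac{(1+m\cdot\nu)\,\Pi(\nu)+s\,\eta}{(1+m\cdot\nu)+s}
\]
is a convex combination of $\Pi(\nu)\in\Omega$ and $\eta\in\Omega$. So $\nu+s\eta\in\Omega'$, and
$T_{s,1}(K_1)\subset X_{\Omega'}$.

\medskip
\emph{Shrinking the angles.} Continue with $T_{s_0,c}$, where $c$ runs from $1$ to $c_0$. By
\eqref{far} we have $T_{s_0,c}(K_1)\subset X_{\Omega'}$. Put $K_2=T_{s_0,c_0}(K_1)$.

\medskip
A point $z\in K_2$ has coordinates $(\mu,\theta)$ with $\Pi(\mu)\in Q$ and
$\theta\in(0,1/c_0)^n$. Moreover $F_m(z,t)=(e^{2\pi itM}w,t)$, where
$w_j=\sqrt{\Pi(\mu)_j/\pi}\,e^{2\pi i\theta_j}$. By \eqref{close} we get $F_m(\wh K_2)\subset O$.

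Concatenate the three stages smoothly. Lemma \ref{lift} gives
$\phi\in\Cont_0^c(\wh X_{\Omega'})$ with $\phi(\wh K)=\wh K_2$. Then
$F_m\circ\phi\circ F_m^{-1}$, extended by the identity, belongs to $\Cont_0^c(\wh X_\Omega)$ and
maps the closure of $\wh E(a)$ into $O$.
\end{proof}

\subsection{Isotopy of the circle and proof of Theorems \ref{balls} and \ref{toric}}

The following proposition is the only step that needs $n\geq2$. It is an instance of Gromov's
$h$-principle for subcritical isotropic embeddings \cite{Gromov}, but here the isotopy is given
by a formula.

\begin{proposition}\label{circle}
Let $n\geq2$, and let $W\subset V$ be an open set containing the annulus
\[
\mathcal A=\{(\tau e^{2\pi itM}v,\,t)\mid\tau\in[0,1],\ t\in S^1\}.
\]
For every $r>0$ there is $\psi\in\Cont_0^c(W)$ with $\psi(\gamma(S^1))\subset\wh B(r)$.
\end{proposition}

\begin{proof}
Let $N>1/r$ be an integer. Since $n\geq2$, there is a unit vector $u\in\C^n$ with
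\begin{equation}\label{orth}
\langle u,(2M+N)v\rangle=0 .
\end{equation}
Put $q=\pi\langle(M+N)u,u\rangle$, so that $q\geq\pi N$. For $s\in[0,\pi/2]$ consider the loop
\[
w_s(t)=e^{2\pi itM}\Big(\cos s\;v+\frac{\sin s}{\sqrt q}\,e^{2\pi iNt}u\Big).
\]
Its derivative in $t$ is
\[
\dot w_s(t)=2\pi i\,e^{2\pi itM}\Big(\cos s\;Mv+\frac{\sin s}{\sqrt q}\,e^{2\pi iNt}(M+N)u\Big).
\]
As $M$ is Hermitian and $e^{2\pi itM}$ is unitary,
\begin{align*}
\tfrac12\operatorname{Im}\langle\dot w_s,w_s\rangle
&=\pi\cos^2s\,\langle Mv,v\rangle+\frac{\pi\sin^2s}{q}\,\langle(M+N)u,u\rangle\\
&\qquad+\frac{\pi\cos s\sin s}{\sqrt q}\,
\operatorname{Re}\Big(e^{2\pi iNt}\langle u,(2M+N)v\rangle\Big).
\end{align*}
The last term vanishes by \eqref{orth}, and the first two add up to $\cos^2s+\sin^2s=1$. By
\eqref{isotropic}, the graphs $\gamma_s(t)=(w_s(t),t)$ form a smooth family of isotropic
embeddings with $\gamma_0=\gamma$.

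Each $\gamma_s$ lies within distance $1/\sqrt{\pi N}$ of the compact set $\mathcal A$. So for $N$
large all these circles lie in $W$. Finally $\pi|w_{\pi/2}(t)|^2=\pi/q\leq1/N<r$, and Lemma
\ref{extension} provides $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Statement 2 implies statement 1, because $B(r)\subset E(a)$ for small $r$. Statement 1 implies
statement 3 by Proposition \ref{lower}.

Assume statement 3 and fix $r>0$. Put $m_j=\lceil1/a_j\rceil-1$, so that $m_ja_j<1$ and
$\Omega\not\subset\Delta_m$. Since $\Omega$ is convex and contains $0$, it contains a point
$\eta$ with $m\cdot\eta=1$, together with the segment from $0$ to $\eta$. Hence
$W=\wh X_\Omega$ contains the annulus $\mathcal A$. Let $\psi\in\Cont_0^c(W)$ be given by
Proposition \ref{circle}. Then $O=\psi^{-1}(\wh B(r))$ is an open neighbourhood of
$\gamma(S^1)$. By Proposition \ref{contract}, some $\phi\in\Cont_0^c(W)$ maps the closure of
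$\wh E(a)$ into $O$. The composition $\psi\circ\phi$ squeezes $\wh E(a)$ into $\wh B(r)$ inside
$W$, which is statement 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Apply Theorem \ref{toric} with $E(a)=B(R_1)$ and $X_\Omega=B(R_3)$. The existence of a squeezing
into $\wh B(R_2)$ follows from statement 2 and implies statement 1. It is therefore equivalent to
statement 3, which reads $R_3>R_1^+$. This inequality holds exactly when $R_1<1/k<R_3$ for some
positive integer $k$.
\end{proof}

\begin{remark}
Let $R<1$ and $R^+=1/k$. The room $\wh B(1/k)$ is too small to squeeze $\wh B(R)$ into itself.
By Remark \ref{translation} and Proposition \ref{circle}, it becomes large enough once we add an
arbitrarily small neighbourhood of one circle $t\mapsto(e^{2\pi ikt}v,t)$ of its boundary.
\end{remark}

\subsection{Proof of Proposition \ref{norms}}

We use two known results. By Rybicki \cite{Rybicki}, the group $\Cont_0^c(W)$ is perfect for every
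connected contact manifold $W$. The second is due to Burago, Ivanov and Polterovich
\cite[Theorem 2.2]{BIP}. Let $\|\cdot\|$ be a conjugation invariant norm on a group $\mathcal G$,
let $\mathcal H$ be a subgroup, and let $f\in\mathcal G$ be such that the subgroups
$f^i\mathcal Hf^{-i}$, $0\leq i\leq\ell$, commute pairwise. Then every product of $\ell$
commutators of elements of $\mathcal H$ has norm at most $14\|f\|$.

\begin{proof}[Proof of Proposition \ref{norms}]
Let $\|\cdot\|$ be a conjugation invariant norm on $\mathcal G=\Cont^c_0(\wh B(R))$. Choose a
compactly supported Hamiltonian diffeomorphism of $B(R)$ for which the origin is not periodic,
for instance a suitable conjugate of a radial twist. Let $f\in\mathcal G$ be its lift.

Let $\phi\in\Cont_0^c(\wh B(1/k))$. By perfectness, there are $\ell\geq1$ and $R_1<1/k$ such that
$\phi$ is a product of $\ell$ commutators of elements of $\Cont_0^c(\wh B(R_1))$. Choose
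$r\leq R_1$ so small that the sets $f^i(\wh B(r))$, $0\leq i\leq\ell$, are pairwise disjoint. By
Theorem \ref{balls} there is $\psi\in\mathcal G$ with $\psi(\wh B(R_1))\subset\wh B(r)$. Then
$\psi\phi\psi^{-1}$ is a product of $\ell$ commutators of elements of
$\mathcal H=\Cont_0^c(\wh B(r))$. Hence $\|\phi\|=\|\psi\phi\psi^{-1}\|\leq14\|f\|$, and $f$ does
not depend on $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, Conjugation-invariant norms on groups of
geometric origin, in \emph{Groups of diffeomorphisms}, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{Chiu} S.-F.~Chiu, Nonsqueezing property of contact balls, \emph{Duke Math. J.} 166
(2017), 605--655.

\bibitem{Eliashberg} Y.~Eliashberg, New invariants of open symplectic and contact manifolds,
\emph{J. Amer. Math. Soc.} 4 (1991), 513--520.

\bibitem{EKP} Y.~Eliashberg, S.~S.~Kim and L.~Polterovich, Geometry of contact transformations
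and domains: orderability versus squeezing, \emph{Geom. Topol.} 10 (2006), 1635--1747.

\bibitem{Fraser} M.~Fraser, Contact non-squeezing at large scale in $\R^{2n}\times S^1$,
\emph{Internat. J. Math.} 27 (2016), 1650107.

\bibitem{FSZ} M.~Fraser, S.~Sandon and B.~Zhang, Contact non-squeezing at large scale via
generating functions, arXiv:2310.11993.

\bibitem{Geiges} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University
Press, 2008.

\bibitem{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Rybicki} T.~Rybicki, Commutators of contactomorphisms, \emph{Adv. Math.} 225 (2010),
3291--3326.

\bibitem{SandonMetric} S.~Sandon, An integer-valued bi-invariant metric on the group of
contactomorphisms of $\R^{2n}\times S^1$, \emph{J. Topol. Anal.} 2 (2010), 327--339.

\bibitem{Sandon} S.~Sandon, Contact homology, capacity and non-squeezing in $\R^{2n}\times S^1$
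via generating functions, \emph{Ann. Inst. Fourier} 61 (2011), 145--185.

\bibitem{Traynor} L.~Traynor, Symplectic packing constructions, \emph{J. Differential Geom.} 42
(1995), 411--429.

\bibitem{Zhang} B.~Zhang, Capacities from the Chiu--Tamarkin complex, \emph{J. Symplectic Geom.}
22 (2024); arXiv:2103.05143.

\end{thebibliography}
\end{document}
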